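\documentclass[reprint,superscriptaddress,amsmath,amssymb,prl,floatfix]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sharp limits of statistical periodicity in noise-induced order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise-induced order (NIO) has two signatures: a drop of the Lyapunov exponent, and a spectral peak produced by a Ruelle--Pollicott resonance of the annealed transfer operator. We determine which combinations are possible for circle maps with additive Gaussian noise of amplitude $\sigma$. Every complex resonance below the largest attainable modulus occurs together with every value of the Lyapunov exponent, for an analytic chaotic map whose noiseless power spectrum is nearly white. The longest attainable lifetime is given, up to absolute constants and for all periods, by one arithmetic formula, and is reached by a solvable model. It grows as $\sigma^{-1}\exp[1/(8q^2\sigma^2)]$ for period $q$, with an exact prefactor, and as $\sigma^{-3}[\ln(1/\sigma)]^{-3/2}$ for badly approximable periods.
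\end{abstract}

\maketitle

Adding noise to a chaotic system can make it more regular. In noise-induced order (NIO)~\cite{MT}, the Lyapunov exponent $\Lambda$ falls below zero and the power spectrum develops a sharp peak. The first effect has been established rigorously in several families of maps~\cite{GMN,Chihara,Nisoli}. The second, called \emph{statistical periodicity}, was recently traced by Sato and Nisoli~\cite{SN} to a dominant pair $\lambda,\overline\lambda$ of Ruelle--Pollicott (RP) resonances~\cite{Ruelle} of the annealed transfer operator. This pair fixes a period $T_c=2\pi/|\arg\lambda|$ and a lifetime $\tau=|\lambda|/(1-|\lambda|)$. They argued that $\lambda$ and $\Lambda$ vary independently, and distinguished stabilization alone (type-I NIO), periodicity alone (type II), and both together (type III). Their evidence is a numerical phase diagram and a solvable random choice between two piecewise-linear maps. The latter always has $\Lambda>0$, and it has complex resonances even when the choice is not random. It remains open how far the independence extends, and how long-lived a noise-induced periodicity can be.

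In this Letter, we answer both questions for circle maps with additive Gaussian noise. We first prove that, at every noise amplitude, the attainable pairs $(\lambda,\Lambda)$ form a product set, apart from its boundary. All these pairs are realized by maps that are analytically conjugate to a Bernoulli map, so the periodicity is created entirely by the noise. In particular, all three types of NIO occur, and types II and III occur with every period $T_c>2$ (Table~\ref{tab:types}). We then locate the boundary. This gives a bound on the lifetime that holds for all maps and is attained up to an absolute constant.

\begin{table}[htbp]
\small
\begin{tabular}{lccc}
\hline\hline
 & Type I & Type II & Type III\\
\hline
$\Lambda_0$ & $\ln k$ & $\ln k$ & $\ln k$\\
$\Lambda_\sigma$ & any value $<0$ & any value $>0$ & any value $<0$\\
$T_c$ & --- & any value $>2$ & any value $>2$\\
$\tau$ & arbitrarily short & up to $c/\Gamma_\sigma$ & up to $c/\Gamma_\sigma$\\
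\hline\hline
\end{tabular}
\caption{Types of NIO realized by analytic maps of large degree $k$ at any fixed $\sigma\le1/4$. $\Lambda_0$ and $\Lambda_\sigma$ are the exponents without and with noise, $\tau$ refers to the dominant resonance, $c$ is an absolute constant, and $\Gamma_\sigma$ is defined in Eq.~(\ref{eq:Gamma}).}
\label{tab:types}
\end{table}

Earlier spectral results concern different constraints. Weak-noise spectra are known for fixed circle maps with stable cycles~\cite{Mayberry} and for models of noisy rotation~\cite{CF}. Prescribed annealed resonances have been realized by random Blaschke products on the two-torus~\cite{JP}, where the law of the randomness may be chosen freely. For Markov chains with $N$ states, the attainable eigenvalues were determined by Dmitriev and Dynkin~\cite{DD} and Karpelevich~\cite{Karp}. Their distance to the unit circle, including its dependence on rational approximation, was recently analyzed by Verbeken and Ginis~\cite{VG}. Our state space is a continuum, and the only constraint is that each step passes through a given noise.

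Consider, on the circle $\T=\mathbb R/\mathbb Z$,
\begin{equation}
x_{n+1}=f(x_n)+\sigma\xi_n \pmod 1,
\label{eq:model}
\end{equation}
with independent standard Gaussian variables $\xi_n$. For the bounds, $f$ may be any Borel map, or a random map drawn afresh at each step independently of the noise. We write $m(x,dz)$ for the law of $f(x)$ and $g$ for the wrapped Gaussian density. The annealed transfer operator
\[
(\mathcal L_\sigma\rho)(y)=\iint g(y-z)\,m(x,dz)\,\rho(x)\,dx
\]
is compact, and its eigenvalues other than $0$ and $1$ are the RP resonances. For a smooth map with stationary density $\rho^*$, the Lyapunov exponent is $\Lambda_\sigma=\int\rho^*\ln|f'|\,dx$. We parametrize complex resonances as $\lambda=re^{2\pi i\theta}$, with frequency $\theta=1/T_c\in(0,1/2)$. Let $r_\sigma(\theta)$ be the supremum of $r$ over all systems (\ref{eq:model}) with such a resonance, and let $\tau_\sigma=r_\sigma/(1-r_\sigma)$. The rigid rotation by $\theta$ has $r=e^{-2\pi^2\sigma^2}$, which is the usual phase-diffusion lifetime $\tau\asymp\sigma^{-2}$. Here $\asymp$ means that the ratio is bounded above and below, and $\|x\|$ will denote the distance from $x$ to the nearest integer.

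A simple model can do much better than the rotation. Place $N\ge3$ sites at the points $j/N$, let $[x]$ be the site nearest to $x$, and set
\begin{equation}
f(x)=\begin{cases}[x]+a/N&\text{with probability }1-t,\\
[x]+(a+1)/N&\text{with probability }t.\end{cases}
\label{eq:clock}
\end{equation}
We call this the $N$-site clock. Rounding removes the noise unless a site is misread, which happens with probability
\[
p_N=\Pr\Big(\|\sigma\xi\|>\frac1{2N}\Big).
\]
For $\sigma\le1/4$, $p_N$ lies between $4/5$ and $1$ times $\operatorname{erfc}[1/(2\sqrt2N\sigma)]$. The sites evolve by a circulant matrix, so the nonzero eigenvalues are among
\begin{equation}
\lambda_j=b_jc_j,\qquad b_j=(1-t)\omega^{ja}+t\omega^{j(a+1)},
\label{eq:clockspec}
\end{equation}
where $\omega=e^{2\pi i/N}$ and $c_j=\mathbb E\cos(2\pi j[\sigma\xi])$. The factor $b_1$ runs along a side of the regular $N$-gon, as in the noiseless cyclic chains of Ref.~\cite{PM}. We choose $a$ and $t$ so that $\arg b_1=2\pi\theta$. Then $c_1>0$, no resonance exceeds $\lambda_1$ in modulus, and for $\sigma\le1/4$ and $N\le1/\sigma$,
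\begin{equation}
1-|\lambda_1|\le 8\pi^2\,\frac{\|N\theta\|+p_N}{N^2}
\label{eq:clockgap}
\end{equation}
(details in Appendix). The observable $e^{2\pi ix}$ has autocorrelation $C(n)=A\lambda_1^n$ for $n\ge1$, with $A\ge e^{-2\pi^2\sigma^2}/2$. Its power spectrum therefore has a Lorentzian peak of height $1+2A\tau$ at frequency $\theta$.

The clock is periodic by design. Our first result says that its resonance, or any other, can be induced by noise in a chaotic map with no periodicity of its own. Let $B_k(x)=kx \pmod 1$.

\begin{theorem}\label{thm:indep}
Let $\sigma>0$, $0<\theta<1/2$, $0<r<r_\sigma(\theta)$, and $\ell\in\mathbb R$. For every sufficiently large integer $k$ there is a real-analytic circle diffeomorphism $\Phi$ such that $f=\Phi^{-1}\circ B_k\circ\Phi$ has $\Lambda_\sigma=\ell$ and has $\lambda=re^{2\pi i\theta}$ as a simple resonance. If $r<|\lambda_1|$ for some clock of frequency $\theta$, then $\lambda,\overline\lambda$ can be made the strictly dominant pair. Alternatively, one can have $\Lambda_\sigma=\ell$ with all resonances arbitrarily small.
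\end{theorem}

Without noise these maps have $\Lambda_0=\ln k>0$. The correlations of an observable of total variation $V$ obey $|C(n)|\le V^2/(12k^n)$ for $n\ge1$, so the deterministic spectrum is white up to $O(1/k)$. With noise, and with $r$ close to $|\lambda_1|$, the spectrum can be made uniformly close to that of the clock. Such independence would be unsurprising for general random maps, since a transition kernel has many representations by random maps~\cite{Kifer}. In Eq.~(\ref{eq:model}) with a nonrandom $f$ there is no such freedom, because the kernel determines $f$.

The proof separates two scales. Rapid oscillations of $f$ imitate a prescribed kernel $m$, in the manner of Young measures, and fix the resonances. A narrow, nearly flat window then lowers $\Lambda_\sigma$ without disturbing them. Flat segments as a cause of NIO were identified by Doi~\cite{Doi}.

It remains to find $r_\sigma(\theta)$. In Eq.~(\ref{eq:clockgap}), more sites resolve the frequency better but are misread more often. The best compromise is
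\begin{equation}
\Gamma_\sigma(\theta)=\min_{3\le N\le1/\sigma}\frac{\|N\theta\|+p_N}{N^2}.
\label{eq:Gamma}
\end{equation}
Our second result says that no map does essentially better.

\begin{theorem}\label{thm:law}
There are absolute constants $c,C>0$ such that, for all $0<\sigma\le1/4$ and $0<\theta<1/2$,
\begin{equation}
c\,\Gamma_\sigma(\theta)\le1-r_\sigma(\theta)\le C\,\Gamma_\sigma(\theta).
\label{eq:law}
\end{equation}
Hence $\tau_\sigma\asymp1/\Gamma_\sigma$. For $\theta=a/q$ in lowest terms, the $q$-site clock is asymptotically optimal as $\sigma\to0$, and
\begin{equation}
\tau_\sigma(a/q)\sim\frac{\sqrt{2\pi}}{8q\sigma\sin^2(\pi/q)}\,\exp\Big(\frac1{8q^2\sigma^2}\Big).
\label{eq:rational}
\end{equation}
\end{theorem}

Table~\ref{tab:life} lists the main regimes. Phase diffusion is optimal for very slow oscillations, but at a typical frequency it can be beaten by a factor of nearly $1/\sigma$. Equation~(\ref{eq:law}) also constrains any given system: a resonance of lifetime $\tau$ forces $\|N\theta\|+p_N\le N^2/(c\tau)$ for some $N\le1/\sigma$. A very sharp peak must therefore lie close to a rational frequency whose $N$ phases the noise can resolve.

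\begin{table}[htbp]
\small
\begin{tabular}{lcc}
\hline\hline
Frequency $\theta$ & Longest lifetime & Sites $N$\\
\hline
$a/q$ & $\sigma^{-1}e^{1/(8q^2\sigma^2)}$ & $q$\\
Badly approximable & $\sigma^{-3}L^{-3/2}$ & $\sigma^{-1}L^{-1/2}$\\
Almost every & $\sigma^{-3+o(1)}$ & $\sigma^{-1+o(1)}$\\
$\sigma/2$ & $\sigma^{-2}$ & $\sigma^{-1}$\\
\hline\hline
\end{tabular}
\caption{Order of $\tau_\sigma(\theta)$ as $\sigma\to0$, and size of a clock attaining it, with $L=\ln(1/\sigma)$. Badly approximable means $\inf_NN\|N\theta\|>0$, as for the golden mean.}
\label{tab:life}
\end{table}

The proof starts, as in Ref.~\cite{DD}, from the convex hull $K$ of the values of an eigenfunction, which satisfies $\lambda K\subset K$. There is now no bound on the number of vertices of $K$. We show instead that a long lifetime forces $K$ to have many well-separated extreme directions. These must be told apart after each noise step, and the resulting decoding errors shorten the lifetime. The count must be exact, because changing $N$ by a constant factor changes $p_N$ by a power.

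We have shown that stability places no restriction on statistical periodicity in the class (\ref{eq:model}), whereas the noise amplitude and the arithmetic of the period restrict it sharply. Three limitations should be noted. The constants in Eq.~(\ref{eq:law}) are not optimized, and we obtain the exact prefactor only for rational frequencies. We do not decide whether the boundary $r=r_\sigma(\theta)$ is attained. Finally, the maps of Theorem~\ref{thm:indep} have large degree and depend on $\sigma$, so the theorem does not exclude relations between $\lambda$ and $\Lambda$ in a narrower family, such as unimodal maps. The upper bound on the lifetime applies to every such family on the circle.

\clearpage
\renewcommand{\theequation}{S\arabic{equation}}\setcounter{equation}{0}
\appendix
\section{Proofs}

\subsection{Annealed operator and continuity of the spectrum}

The density $g$ is smooth, even, and strictly decreasing on $[0,1/2]$, with extreme values $0<g_-<g_+$. Write $(mv)(x)=\int v(z)\,m(x,dz)$. The adjoint of $\mathcal L_\sigma$ is $u\mapsto m(g*u)$. Exchanging the two factors gives the compact operator
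\[
T_mv=g*(mv)\quad\text{on }C^1(\T),
\]
which has the same nonzero eigenvalues and multiplicities. By Doeblin's argument, $1$ is a simple eigenvalue and all others have modulus at most $1-g_-$. If $\pi_m$ is the invariant probability of $T_m$, then $\rho^*=g*\pi_m$, so $g_-\le\rho^*\le g_+$.

Give kernels the weak topology of the measures $m(x,dz)\,dx$ on $\T^2$. The functions $(x,z)\mapsto g^{(i)}(y-x)v(z)$, with $i=0,1$, $y\in\T$, and $v$ in the unit ball of $C^1$, are bounded and equicontinuous. Hence $m\mapsto T_m$ is continuous in operator norm. The spectrum is then upper semicontinuous in $m$, while simple isolated eigenvalues and $\rho^*$ are continuous~\cite{Kato}.

Power spectra of continuous observables $\phi$ are continuous in $m$ as well, in the uniform norm. Indeed, for $n\ge1$ the stationary mean of $\overline{\phi(x_0)}\phi(x_n)$ is $\pi_m\big(g*[\overline\phi\,mT_m^{n-1}(g*\phi)]\big)$, which is continuous by the same argument. Moreover, $C(n)=O((1-g_-)^n)$ uniformly in $m$.

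\subsection{Resonances of the clock}

The adjoint operator maps into the span of the functions $u_j(x)=e^{2\pi ij[x]}$ and multiplies $u_j$ by $b_jc_j$. This proves Eq.~(\ref{eq:clockspec}). It sends $e^{2\pi ix}$ to $e^{-2\pi^2\sigma^2}b_1u_1$. In the stationary state $x_0$ is a uniform site plus $\sigma\xi$, so
\[
A=c_1^{-1}e^{-2\pi^2\sigma^2}\,\mathbb E\cos2\pi([\sigma\xi]-\sigma\xi).
\]
The last mean is at least $\cos(\pi/N)\ge1/2$.

Since $|b_j|^2=1-2t(1-t)[1-\cos(2\pi j/N)]$, we have $|b_j|\le|b_1|$ for $0<j<N$. The law of $[\sigma\xi]$ is symmetric and unimodal. It is thus a mixture of uniform laws on centered blocks of $n\le N$ sites, with positive weight on $n=1$. With $x=\pi/N$, a block contributes $\sin(jnx)/[n\sin(jx)]$ to $c_j$, which vanishes for $n=N$. Hence $c_1>0$, and $|c_j|\le c_1$ follows from
\[
|\sin(jnx)|\sin x\le\sin(jx)\sin(nx).
\]
To check this, assume by symmetry that $j,n\le N/2$. For $jnx\le\pi/2$ it follows, for real $n\ge1$, from the concavity of $\ln\sin e^u$. For larger $n$, the right side is at least its value at $n=\pi/(2jx)$, which is at least $\sin x$.

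If $u$ is the fractional part of $N\theta$, then $|b_1|=\cos x/\cos[(2u-1)x]$. Therefore
\[
1-|b_1|=\frac{2\sin(ux)\sin[(1-u)x]}{\cos[(2u-1)x]}\le\frac{4\pi^2\|N\theta\|}{N^2}.
\]
Next put $e_N=\Pr(|\sigma\xi|>1/(2N))$. We use the tail bound $\Pr(|\xi|>y')\le e^{-(y'^2-y^2)/2}\Pr(|\xi|>y)$ for $y'\ge y\ge0$. It gives $\Pr(|\sigma\xi|>1/2)\le e^{-1/(9\sigma^2)}e_N$, so
\begin{equation}
(1-e^{-1/(9\sigma^2)})\,e_N\le p_N\le e_N.
\label{eq:tail}
\end{equation}
Let $D$ be the integer nearest to $N\sigma\xi$. For $N\sigma\le1$ the same bound gives
\[
\mathbb ED^2\le e_N\sum_{i\ge1}(2i-1)e^{-i(i-1)/2}\le3e_N .
\]
Thus $1-c_1\le2\pi^2\mathbb ED^2/N^2\le8\pi^2p_N/N^2$ for $\sigma\le1/4$. This proves Eq.~(\ref{eq:clockgap}) and the upper bound in Eq.~(\ref{eq:law}). For $\theta=a/q$ and $N=q$ we have $|b_1|=1$ and $\Pr(|D|\ge2)=o(p_q)$, so
\begin{equation}
1-|\lambda_1|\sim[1-\cos(2\pi/q)]\,p_q\qquad(\sigma\to0).
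\label{eq:clockq}
\end{equation}

\subsection{Prescribing the resonance and the Lyapunov exponent}

We prove Theorem~\ref{thm:indep} in four steps.

\emph{Moving the resonance.} Choose a kernel $m_*$ with a resonance $\lambda_*=r_*e^{2\pi i\theta}$, $r_*>r$. Let $v$ be an eigenfunction and $w=m_*v$, so that $g*w=\lambda_*v$. The functions $1,v,\overline v$ have distinct eigenvalues and are independent. There is thus a smooth $\chi$ with $\int\chi=\int\chi\overline v=0$ and $\int\chi v=1$. For $\zeta\in\mathbb C$ set
\[
m_\zeta=t\,m_*+\big\{1-t+2\re[(\zeta/\lambda_*-t)w(x)\chi(z)]\big\}\,dz .
\]
Take $t$ slightly below $r/r_*$, so that $\lambda/t$ is not an eigenvalue of $T_{m_*}$, and let $Z$ be a small closed square centered at $\lambda$. For $\zeta\in Z$ the braces are at least $(1-t)/2$, so $m_\zeta$ is a Markov kernel.

We have $T_{m_\zeta}v=\zeta v+\text{const}$, and $T_{m_\zeta}=tT_{m_*}$ modulo the span of $1,v,\overline v$. The eigenvalues are therefore $1,\zeta,\overline\zeta$, and $t$ times the remaining eigenvalues of $T_{m_*}$. For small $Z$, the eigenvalue $\zeta$ is simple and is the only one near $Z$. If $m_*$ is a clock and $\lambda_*=\lambda_1$, the remaining eigenvalues have modulus at most $tr_*<r$.

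By continuity, every kernel close enough to $m_\zeta$ has exactly one eigenvalue near $Z$. It is simple, differs from $\zeta$ by less than half the side of $Z$, and in the clock case belongs to the strictly dominant pair. This holds uniformly for $\zeta\in Z$, and we keep all approximations below within this tolerance.

\emph{Replacing the kernel by a map.} Replace $m_\zeta$ by a Fej\'er mean of high order in both variables. This is a positive trigonometric polynomial $\mu(x,z)$, continuous in $\zeta$, with $\int\mu\,dz=1$. Put $W(x,z)=\int_0^z\mu(x,z')\,dz'$ and define $F$ by
\[
W(x,F(x))=kx .
\]
For large $k$, $F$ is real-analytic, $F(0)=0$, $F(x+1)=F(x)+k$, $|F(x)-kx|\le1$, and $F'=(k-\partial_xW)/\mu\asymp k$. Thus $G=F/k$ is a circle diffeomorphism within $1/k$ of the identity. The map
\[
f_0=G^{-1}\circ F=G^{-1}\circ B_k\circ G
\]
is within $1/k$ of $F$. It satisfies $k/C_1\le f_0'\le C_1k$, with $C_1$ independent of $k$ and $\zeta$. As $k\to\infty$, the curve $(x,kx)$ equidistributes on $\T^2$. Inverting $W(x,\cdot)$ shows that the kernels of $F$ and $f_0$ converge to $\mu$, uniformly in $\zeta$.

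\emph{Lowering the exponent.} Let $I=[1/(4C_1k),1/(2C_1k)]$. Since $f_0(0)=0$, the image $f_0(I)$ lies in $[1/(4C_1^2),1/2]$ and misses $I$ for large $k$. Fix a smooth nondecreasing map $S$ that equals the identity outside $I$ and is constant on a subinterval $I'$. For $0\le u<1$ set
\[
S_u=(1-u)\,\mathrm{id}+uS,\qquad f_u=S_u^{-1}\circ f_0\circ S_u .
\]
Outside $I$ we have $|f_u-f_0|\le|I|$. The kernel of $f_u$ therefore still converges to $\mu$, uniformly in $u$ and $\zeta$. Fix $k$ large, with $\ln(k/C_1)>\ell$. Then $\Lambda_\sigma(f_0)>\ell$.

On $I'$ we have $f_u'\le C_1k(1-u)$. Elsewhere we use $\ln f_u'\le f_u'$ and $\int f_u'=k$. For $u$ near $1$ this gives
\[
\Lambda_\sigma(f_u)\le g_+k+g_-|I'|\ln[C_1k(1-u)],
\]
which is below $\ell$ at some $u_1<1$. Finally, convolve $S_u-\mathrm{id}$ with a narrow Gaussian. This makes $S_u$ real-analytic and changes $f_u$ arbitrarily little in $C^1$, uniformly on $Z\times[0,u_1]$.

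\emph{Exact values.} The eigenvalue $\lambda(\zeta,u)$ near $Z$ and the exponent $\Lambda_\sigma(\zeta,u)$ are continuous on the box $Z\times[0,u_1]$. Each of the three real components of $(\lambda(\zeta,u)-\lambda,\ \Lambda_\sigma-\ell)$ has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem they vanish together somewhere. There we take $\Phi=G\circ S_u$. For the last assertion of the theorem, start from $\mu=1$, which has no resonances, and vary only $u$. $\square$

As $r\to r_*$ we have $t\to1$, so the kernel and power spectrum of $f$ can be made to approach those of $m_*$. Without noise, $f$ preserves the density $\Phi'$ and has $\Lambda_0=\ln k$. The function $\psi=\phi\circ\Phi^{-1}$ has the same variation $V$ as $\phi$, so $|\hat\psi_j|\le V/(2\pi|j|)$. Hence $|C(n)|\le\sum_{j\ne0}|\hat\psi_j\hat\psi_{k^nj}|\le V^2/(12k^n)$.

\subsection{Decoding inequality}

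We turn to the lower bound in Eq.~(\ref{eq:law}). Fix any kernel with $T_mv=\lambda v$, $\lambda=re^{2\pi i\theta}$, and put $\gamma=1-r$. Let $K$ be the convex hull of $v(\T)$, scaled so that $\max_K|z|=1$. The function $w=mv$ takes values in $K$, and $g*w=\lambda v$. Thus $\lambda K\subset K$ and $0\in K$. For a real-linear functional $l$, define the \emph{deficit} at $z\in K$ and the \emph{slack} by
\[
D_l(z)=\max_Kl-l(z),\qquad s(l)=\max_Kl-\max_{\lambda K}l .
\]
The next lemma adapts the sphere-packing bound for decoding errors~\cite{Shannon}.

\begin{lemma}\label{lem:decode}
Suppose that $l_1,\dots,l_M$ and $\varepsilon>0$ satisfy $\sum_j[1-D_{l_j}(z)/\varepsilon]_+\le1$ for all $z\in K$. This holds, in particular, if no $z\in K$ has two deficits below $\varepsilon$. Then $\sum_js(l_j)\ge\varepsilon Mp_M$.
\end{lemma}

\begin{proof}
Let $y_j$ maximize $l_j(\lambda v(y))$, and put $\beta_j(x)=[1-D_{l_j}(w(x))/\varepsilon]_+$. Let $p(b)=\Pr(\|\sigma\xi\|>b/2)$. Then
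\begin{align*}
s(l_j)&=\int g(y_j-x)\,D_{l_j}(w(x))\,dx\\
&\ge\varepsilon\int g(y_j-x)[1-\beta_j(x)]\,dx\ \ge\ \varepsilon\,p\Big(\int\beta_j\Big).
\end{align*}
The last step holds because $0\le\beta_j\le1$ and $g$ is symmetric and unimodal. Now $p'(b)=-g(b/2)$, so $p$ is decreasing and convex. Since $\sum_j\int\beta_j\le1$, Jensen's inequality finishes the proof.
\end{proof}

\subsection{Counting distinguishable directions}

Identify $\varphi\in\T$ with the functional $l_\varphi(z)=\re(ze^{-2\pi i\varphi})$, and write $h(\varphi)=\max_Kl_\varphi\in[0,1]$. Then
\begin{equation}
s(\varphi)=h(\varphi)-r\,h(\varphi-\theta)\ge0,\qquad\int s\le\gamma .
\label{eq:slack}
\end{equation}
Since $\lambda^nK\subset K$, the function $h(\varphi-n\theta)-h(\varphi)$ is at most $n\gamma$. It has mean zero, so
\begin{equation}
\int|h(\varphi+n\theta)-h(\varphi)|\,d\varphi\le2n\gamma .
\label{eq:shift}
\end{equation}

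In this subsection assume $\|2\theta\|\ge4\gamma$. The points $n\theta$ with $0\le n\le2/\|2\theta\|$ leave no gap longer than $1/3$ on the circle. (Use all $n$ if $\theta\le1/3$, and even $n$ otherwise.) For these $n$ we have $r^n\ge1/2$. Applying $\lambda^n$ to a point of $K$ of modulus one gives $h\ge1/4$ everywhere.

For $0<\delta\le1/6$ put $\kappa=2-2\cos2\pi\delta\ge16\delta^2$ and
\[
J(\varphi)=h(\varphi-\delta)+h(\varphi+\delta)-(2-\kappa)h(\varphi).
\]

\begin{lemma}\label{lem:arcs}
If $M$ arcs $[\psi_j-\delta,\psi_j+\delta]$ have disjoint interiors and $J(\psi_j)\ge\eta>0$, then $\sum_js(\psi_j+\delta)\ge\eta Mp_M/8$.
\end{lemma}

\begin{proof}
Note that $\eta\le2$. Suppose that $z\in K$ has deficit below $\eta/8$ in two of the directions $\psi_j+\delta$. Since $h\ge1/4$, both satisfy $l_\varphi(z)>(1-\eta/2)h(\varphi)$. The support function is sublinear, so this inequality defines a convex cone not containing zero. It therefore holds on the shorter arc between the two directions. That arc contains one of the given arcs, say $[\psi-\delta,\psi+\delta]$. Adding the inequalities at its endpoints gives
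\begin{align*}
(1-\eta/2)[h(\psi-\delta)+h(\psi+\delta)]&<(2-\kappa)\,l_\psi(z)\\
&\le(2-\kappa)h(\psi).
\end{align*}
Thus $J(\psi)<\eta$, a contradiction. Now apply Lemma~\ref{lem:decode}.
\end{proof}

We find such arcs either along an orbit of the rotation or along an equally spaced grid.

\begin{lemma}\label{lem:orbit}
Suppose that the points $n\theta$, $0\le n<M$, have mutual distances at least $\alpha$, where $0<\alpha\le1/3$. If $\gamma\le\alpha^2/(16M)$, then $\gamma\ge\alpha^2p_M/16$.
\end{lemma}

\begin{proof}
Take $\delta=\alpha/2$ and $\eta(\varphi)=\min_{0\le n<M}J(\varphi+n\theta)$. We have $\int J=\kappa\int h\ge\alpha^2$. By Eq.~(\ref{eq:shift}), $\int|J(\varphi+\theta)-J(\varphi)|\,d\varphi\le8\gamma$. Hence $\int\eta\ge\alpha^2-8M\gamma\ge\alpha^2/2$. Lemma~\ref{lem:arcs} gives $\sum_ns(\varphi+n\theta+\delta)\ge\eta(\varphi)Mp_M/8$ for each $\varphi$, trivially so if $\eta(\varphi)\le0$. Integrate and use Eq.~(\ref{eq:slack}).
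\end{proof}

\begin{lemma}\label{lem:grid}
Suppose that $n\ge1$, $t=\|n\theta\|\in(0,1/3]$, and $1/t-2-36n\gamma/t^3\ge M$. Then $\gamma\ge t^3Mp_M/144$.
\end{lemma}

\begin{proof}
Take $\delta=t/2$ and the grid $\varphi+i\delta$, $0\le i\le i_*=\lfloor2/t\rfloor$. Subscripts denote values at $\varphi+i\delta$, and $d_i=|h_{i+1}-h_{i-1}|$. The grid has at most $3/t$ points. By Eqs.~(\ref{eq:slack}) and (\ref{eq:shift}) and Markov's inequality, we can choose $\varphi$ so that
\[
\sum_id_i\le18n\gamma/t,\qquad\sum_is_i\le9\gamma/t .
\]
The definition of $J$ and the bound $\kappa(h_i+h_{i+1})\ge2t^2$ give
\begin{align*}
J_i+J_{i+1}&\ge2t^2-d_i-d_{i+1},\\
|J_{i+2}-J_i|&\le d_i+2d_{i+1}+d_{i+2}.
\end{align*}
Consequently, if $i'-i$ is positive and odd,
\[
J_i+J_{i'}\ge2t^2-2\sum_{j=i}^{i'}d_j .
\]
Call $i$ \emph{weak} if $J_i<t^2/2$. Two consecutive weak indices at odd distance thus satisfy $\sum_{j=i}^{i'}d_j>t^2/2$. Each $d_j$ enters at most two such sums, so there are at most $72n\gamma/t^3$ such pairs.

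Mark the weak indices together with $0$ and $i_*$. Between consecutive marks $i<i'$, select the $\lfloor(i'-i)/2\rfloor$ indices $i+1,i+3,\dots$ below $i'$. The total number selected is at least
\[
\tfrac12\big(i_*-2-72n\gamma/t^3\big)\ge1/t-2-36n\gamma/t^3\ge M .
\]
The selected indices are not weak and differ by at least two, so their arcs have disjoint interiors. Lemma~\ref{lem:arcs}, applied to $M$ of them with $\eta=t^2/2$, gives $9\gamma/t\ge t^2Mp_M/16$.
\end{proof}

\subsection{Lower bound on the linewidth}

Let $\sigma\le1/4$ and $H=10^4$. Let $N_*$ be the least positive integer $N$ with $\|N\theta\|\le H\gamma N^2$. Here we treat $N_*\ge3$, so that $\|2\theta\|>4\gamma$ and the preceding lemmas apply. Put $M=\min(N_*,\lfloor1/\sigma\rfloor)\ge3$. We claim that
\begin{equation}
\gamma\ge10^{-5}\,p_M/M^2 .
\label{eq:claim}
\end{equation}

For $0<N<M$, the largest multiple $jN$ below $M$ is at least $M/2$. Therefore
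\begin{equation}
\|N\theta\|\ge\|jN\theta\|/j>H\gamma NM/2 .
\label{eq:dioph}
\end{equation}
In particular, $\theta$ lies strictly between consecutive Farey fractions of order $M-1$. Label them $a/q$ and $a'/q'$ so that $\alpha=|q\theta-a|$ is at most $\beta=|q'\theta-a'|$. The Farey relations $|aq'-a'q|=1$ and $q+q'\ge M$~\cite{HW} give
\[
q'\alpha+q\beta=1,\qquad\|q\theta\|=\alpha\le1/M .
\]
Every integer pair $(N,b)$ with $0<N<M$ equals $i(q,a)+i'(q',a')$ with integers $i,i'$, and $ii'\le0$ because $0<N<q+q'$. Thus $|N\theta-b|=|i|\alpha+|i'|\beta\ge\alpha$, which is the separation required in Lemma~\ref{lem:orbit}. There are three cases.

(i) $\alpha\le1/(4M)$. Choose $n=jq$ with $t=j\alpha$ in $(1/(8M),1/(4M)]$. By Eq.~(\ref{eq:dioph}), $n\gamma/t=q\gamma/\alpha<2/(HM)$. Hence $36n\gamma/t^3<576/(Ht)<1/(2t)$. Since $1/(2t)-2\ge M$, Lemma~\ref{lem:grid} gives $\gamma\ge p_M/(144\cdot8^3M^2)$.

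(ii) $\alpha>1/(4M)$ and $\gamma\le\alpha^2/(16M)$. Lemma~\ref{lem:orbit} gives $\gamma\ge p_M/(256M^2)$.

(iii) $\alpha>1/(4M)$ and $\gamma>\alpha^2/(16M)$. Then $Y=\gamma/\alpha^3>1/16$. One of $q,q'$ is at least $M/2$, and $\beta\ge\alpha$. Equation~(\ref{eq:dioph}) therefore gives $\beta>H\gamma M^2/4$, so $\beta/\alpha>HY/64>156Y$. Thus
\[
1/\alpha-M\ge q(\beta/\alpha-1)\ge140\,qY\ge2+36\,qY .
\]
Lemma~\ref{lem:grid} with $n=q$ and $t=\alpha$ gives $\gamma\ge p_M/(144\cdot4^3M^2)$.

This proves Eq.~(\ref{eq:claim}). If $M=N_*$, we also have $\gamma\ge\|M\theta\|/(HM^2)$. Otherwise $M\sigma\ge3/4$, so $p_M\ge2/5\ge\frac45\|M\theta\|$ by Eq.~(\ref{eq:tail}). In both cases $\gamma\ge c\,\Gamma_\sigma(\theta)$.

\subsection{Nearly real resonances}

If $N_*\le2$, then $\|2\theta\|\le4H\gamma$, and $K$ may be very thin. Since $\Gamma_\sigma<1$, we may assume that $\gamma$ is below a small absolute constant. Write $\lambda=\pm\tilde\lambda$, where $\tilde\lambda=re^{2\pi i\vartheta}$ and $|\vartheta|\le2H\gamma$. For the plus sign let $\tilde K=K$ and $M=3$. For the minus sign let $\tilde K=\operatorname{conv}(K\cup-K)$ and $M=4$. Then $\tilde\lambda\tilde K\subset\tilde K$ and $\|M\theta\|\le8H\gamma$. It suffices to show that $p_M=O(\gamma)$, with an absolute constant.

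The set $\tilde K$ has interior points, because $1,v,\overline v$ are independent. Let $\mathcal E$ be the ellipse of least area containing it. We measure lengths with the Euclidean norm $|\cdot|_{\mathcal E}$ in which $\mathcal E$ is a disk of radius one. As $0\in\tilde K$, we have $|z|_{\mathcal E}\le2$ on $\tilde K$.

For $n=\lfloor1/(8H\gamma)\rfloor$ we have $|\operatorname{Im}\tilde\lambda^n|\ge2n|\vartheta|$. For $z\in\tilde K$, the vector $iz\operatorname{Im}\tilde\lambda^n=\tilde\lambda^nz-z\re\tilde\lambda^n$ has length at most $4$. Hence $|\vartheta|\,|iz|_{\mathcal E}=O(\gamma)$, and so $|\tilde\lambda z-z|_{\mathcal E}=O(\gamma)$. It follows that every point of $\tilde K$ is within $O(\gamma)$ of $\lambda K$. For the minus sign, compare $z\in K$ with $\lambda^2z$ and $-z$ with $\lambda z$, and take convex combinations.

By John's theorem~\cite{Schneider}, the convex hull of the contact points $\tilde K\cap\partial\mathcal E$ contains the concentric disk of radius $1/2$. The contact points therefore cannot all lie within $1/4$ of a line. So there are three of them at mutual distances at least $1/4$, and four in the symmetric case. Call them $z_1,\dots,z_M$, and let $l_j$ be the scalar product with the unit outer normal of $\mathcal E$ at $z_j$. Then $s(l_j)=O(\gamma)$ and
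\[
D_{l_j}(z)\ge\tfrac12|z-z_j|_{\mathcal E}^2-O(\gamma)\qquad(z\in K).
\]
For small $\gamma$ no point has two deficits below $1/256$, and Lemma~\ref{lem:decode} gives $p_M=O(\gamma)$. This completes the proof of Eq.~(\ref{eq:law}). The rigid rotation gives $r_\sigma\ge e^{-\pi^2/8}$, so $\tau_\sigma\asymp1/\Gamma_\sigma$. $\square$

\subsection{Weak-noise asymptotics}

Let $\theta=a/q$ and $\sigma\to0$. By Eq.~(\ref{eq:clockq}), we need only consider resonances with $\gamma=O(p_q)$. Rotate $v$ so that $1\in K$. Equation~(\ref{eq:slack}) gives
\begin{equation}
\sum_{j=0}^{q-1}s(\varphi+j/q)=\gamma\sum_{j=0}^{q-1}h(\varphi+j/q)\le q\gamma ,
\label{eq:sumq}
\end{equation}
so every slack is at most $q\gamma$.

Any Hausdorff limit $K_\infty$ of $K$ lies in the unit disk and contains the regular polygon $\Pi$ with vertices $e^{2\pi ij/q}$. Suppose that $K_\infty\ne\Pi$. Exposed points are dense among extreme points (Straszewicz's theorem~\cite{Schneider}), so $K_\infty$ has $q+1$ exposed points. No two of their exposing directions share a maximizer. By compactness, Lemma~\ref{lem:decode} applies to these directions with a fixed $\varepsilon>0$ along the subsequence. It gives $q\gamma\ge\varepsilon p_{q+1}$, which is impossible because $p_q/p_{q+1}\to0$. Hence $K\to\Pi$.

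Put $\varepsilon_0=1-\cos(2\pi/q)$. A convex combination of the vertices of $\Pi$ with weights $\beta_j$ has deficit at least $\varepsilon_0(1-\beta_j)$ in the direction $j/q$. On $K$, any $n\ge2$ of these $q$ deficits therefore sum to at least $\varepsilon_0(n-1)-o(1)$. So the hypothesis of Lemma~\ref{lem:decode} holds for each $\varepsilon<\varepsilon_0$ once $\sigma$ is small. With Eq.~(\ref{eq:sumq}) this yields $\gamma\ge[\varepsilon_0-o(1)]p_q$, matching Eq.~(\ref{eq:clockq}). Equation~(\ref{eq:rational}) follows from $p_q\sim4q\sigma e^{-1/(8q^2\sigma^2)}/\sqrt{2\pi}$. $\square$

For the other rows of Table~\ref{tab:life}, put $N_\sigma=1/(\sigma\sqrt L)$. By Eq.~(\ref{eq:tail}), $p_N\le\sigma^2$ for $N\le N_\sigma/4$, and $p_N/N^2\ge\sigma^{17/8+o(1)}\gg N_\sigma^{-3}$ for $N_\sigma\le N\le1/\sigma$.

If $\theta$ is badly approximable, then $\|N\theta\|/N^2$ is at least a constant times $N_\sigma^{-3}$ for $N\le N_\sigma$. Successive continued-fraction denominators have bounded ratios, so one of them satisfies $N\asymp N_\sigma$, $N\le N_\sigma/4$, and $\|N\theta\|<1/N$. Hence $\Gamma_\sigma\asymp N_\sigma^{-3}$.

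For almost every $\theta$ one has $\|N\theta\|\ge N^{-1-o(1)}$, and successive denominators satisfy $q_{i+1}=q_i^{1+o(1)}$. The same argument gives $\Gamma_\sigma=\sigma^{3+o(1)}$.

Finally, for $\theta=\sigma/2$ and $N\le1/\sigma$ we have $\|N\theta\|/N^2=\sigma/(2N)\ge\sigma^2/2$. The choice $N=\lfloor1/\sigma\rfloor$ attains this order.

\end{document}
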